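\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lo}{\mathcal{R}}
\newcommand{\gl}{\underline{\gamma}}

\title[The sharp Mach number threshold for Galbrun's equation]{The sharp Mach number threshold for the damped Galbrun equation and the equations of stellar oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

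\begin{abstract}
Halla and Hohage proved that the damped time-harmonic equations of stellar oscillations are well posed if the Mach number $M$ of the background flow satisfies $M<\cos\theta$. The angle $\theta$ depends on pressure, gravity, frequency and damping, and $\cos\theta$ can be arbitrarily small. We replace this condition by $M<1$, at every nonzero frequency and under weaker regularity assumptions. For Lipschitz, tangential, mass-conserving flows we allow any bounded Lipschitz domain and merely measurable density and sound speed, and we obtain an explicit stability constant that is independent of the domain. The threshold is exact: for locally $H^1$ flows with $M\ge1$ the operator does not have closed range. Some regularity is also necessary: for every $M\in(0,1)$ we construct a discontinuous flow and medium with Mach number $M$ for which the problem is ill posed.
\end{abstract}

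\maketitle

\section{Introduction}

\subsection{The problem}
The damped time-harmonic equations of stellar oscillations for the displacement $u$ and the perturbation $\psi$ of the gravitational potential are
\begin{align*}
-\rho(\omega+i\partial_b+i\Omega\times)^2u-\nabla(\rho c^2\div u+\nabla p\cdot u)+(\div u)\nabla p\qquad&\\
+(\Hess p-\rho\Hess\phi)u-i\omega\gamma\rho u-\rho\nabla\psi&=f\quad\text{in }D,\\
-(4\pi G)^{-1}\Delta\psi+\div(\rho u)&=0\quad\text{in }\R^3,
\end{align*}
with $\nu\cdot u=0$ on $\partial D$. We use the variational formulation and the standing assumptions of Halla and Hohage \cite{HH}.

\medskip
\noindent\textbf{Standing assumptions.} The set $D\subset\R^3$ is a bounded Lipschitz domain, $\omega\in\R\setminus\{0\}$, $\Omega\in\R^3$ and $G>0$. The density $\rho$, the sound speed $c$ and the damping $\gamma$ are measurable and bounded above and below by positive constants. The pressure $p$ and the potential $\phi$ belong to $W^{2,\infty}(D;\R)$. The flow $b\in L^\infty(D;\R^3)$ satisfies $\div(\rho b)\in L^2(D)$.

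\medskip
Suprema and infima of coefficients are essential ones. We put
\[
M=\sup_D |b|/c,\qquad \gl=\inf_D\gamma,\qquad (f,f')=\int_D\rho\, f\cdot\overline{f'}\,dx,\qquad \|f\|=(f,f)^{1/2}.
\]
Unweighted norms are written $\|\cdot\|_{L^2}$. For $u\in L^2(D)^3$, the derivative $\partial_bu$ is defined by
\begin{equation}\label{eq:db}
\int_D\rho\,\partial_bu\cdot\varphi=-\int_D u\cdot\big(\rho\,(b\cdot\nabla)\varphi+\div(\rho b)\varphi\big),\qquad\varphi\in C_c^\infty(D)^3 .
\end{equation}
This definition is local, gives $(b\cdot\nabla)u$ for $u\in H^1$, and obeys the product rule with smooth scalar factors. Let $H_0(\div;D)$ be the space of $L^2$ fields with divergence in $L^2$ and zero normal trace. Set
\begin{gather*}
X=\{u\in H_0(\div;D):\partial_bu\in L^2(D)^3\},\\
Y=\{\psi\in H^1_{\rm loc}(\R^3):\nabla\psi\in L^2(\R^3)^3\}/\C,\qquad Z=X\times Y .
\end{gather*}
We abbreviate
\[
g=\frac{\nabla p}{\rho c},\qquad H=\rho^{-1}\Hess p-\Hess\phi,\qquad Lu=\omega u+i\Omega\times u .
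\]
The matrices $H$ and $L$ are Hermitian. Fix a number
\[
\Lambda\ \ge\ \Lambda_0:=|\omega|+|\Omega|+\|\gamma\|_\infty+\|g\|_\infty+\|H\|_\infty^{1/2}+(4\pi G\|\rho\|_\infty)^{1/2},
\]
where $\|\cdot\|_\infty$ of a matrix field refers to the operator norm. For $U=(u,\psi)\in Z$ let
\begin{gather*}
\|u\|_X^2=\|c\div u\|^2+\|\partial_bu\|^2+\Lambda^2\|u\|^2,\qquad
(\psi,\psi')_Y=\frac1{4\pi G}\int_{\R^3}\nabla\psi\cdot\overline{\nabla\psi'},\\
\|U\|_Z^2=\|u\|_X^2+\|\psi\|_Y^2 .
\end{gather*}
These norms are equivalent to those of \cite{HH}, and $Z$ is a Hilbert space \cite[Section 2]{HH}. The sesquilinear form of the problem is
\begin{equation}\label{eq:a}
\begin{aligned}
a(U,U')={}&(c\div u,c\div u')+(c\div u,g\cdot u')+(g\cdot u,c\div u')+(Hu,u')\\
&-(i\partial_bu+Lu,\,i\partial_bu'+Lu')-i\omega(\gamma u,u')\\
&-(\nabla\psi,u')-(u,\nabla\psi')+(\psi,\psi')_Y .
\end{aligned}
\end{equation}
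Let $A:Z\to Z^*$, $AU=a(U,\cdot)$, be the associated operator into the antidual. The problem is \emph{well posed} if $A$ is an isomorphism. All statements and proofs below also hold with $Y$ replaced by $\{0\}$. This gives the Cowling approximation and, for $\Omega=0$ and $\phi=0$, the damped Galbrun equation.

\subsection{Previous results}
The main theorem of \cite{HH} (Theorem 3.11 of the arXiv version) gives well-posedness if $D$ is $C^{1,1}$, or convex and piecewise $C^{1,1}$, if $\rho,c\in W^{1,\infty}$, and if
\begin{equation}\label{eq:old}
M^2<\frac1{1+\tan^2\theta},\qquad\text{where}\quad \tan\theta=\sup_D\frac{\max\{0,\lambda_{\max}(H-gg^T)\}}{|\omega|\gamma}.
\end{equation}
Here we have written out the numerical-range definition of $\theta$ used in \cite{HH}. Unless $H\le gg^T$ almost everywhere, \eqref{eq:old} excludes some subsonic Mach numbers, and the admissible range shrinks to zero as the frequency or the damping tends to zero. Theorem 3.11$'$ of \cite{HH} treats rougher data under stronger smallness conditions. For instance, for measurable $\rho$ and $c$ it requires
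\[
(1+\tan^2\theta)\,\sup\rho\,\sup|b|^2<\inf\rho\,\inf c^2 .
\]
An obstruction at Mach number one is discussed in \cite{HH} for a one-dimensional model.

Halla \cite{H} extended the theory to $D=\R^3$, again using such an angle. Halla, Lehrenfeld and Stocker \cite{HLS} analyse finite element methods for the Cowling approximation on Lipschitz polyhedra, with measurable $\rho,c$ and compactly supported, mass-conserving Lipschitz flows. They use an $H^1_0$-valued right inverse of the divergence, and their Mach number bound depends on the ratio $(\inf\rho\,\inf c^2)/(\sup\rho\,\sup c^2)$; see also \cite{AHLS} for a simplified equation. The more recent work \cite{HLB} avoids this ratio for Lipschitz $\rho,c$ on convex polyhedra, and relies on \cite{HH} for the continuous problem. To our knowledge, \eqref{eq:old} is still the weakest known Mach number condition for \eqref{eq:a}. Undamped and time-dependent versions of Galbrun's equation are different problems; see \cite{BMMPP,HB}.

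\subsection{New results}

\begin{mainthm}[Subsonic flows]\label{thm:main}
Let $M<1$. Then $A$ is an isomorphism in each of the following cases.
\begin{enumerate}
\item[(i)] $D$ is convex or $C^{1,1}$, and at least one of the functions $\rho c^2$ and $\rho|b|^2$ is continuous on $\overline D$.
\item[(ii)] $b$ is Lipschitz, $b\cdot\nu=0$ a.e.\ on $\partial D$, and $\div(\rho b)\in L^\infty(D)$.
\end{enumerate}
In case \textup{(ii)}, with $\Lambda=\Lambda_0+8\operatorname{Lip}(b)+\|\rho^{-1}\div(\rho b)\|_\infty$,
\begin{equation}\label{eq:explicit}
\|A^{-1}\|_{Z^*\to Z}\le\frac{1100\,\Lambda^2}{(1-M)^2\,|\omega|\,\gl}.
\end{equation}
\end{mainthm}

Case (i) removes $\theta$ from the theorem of \cite{HH} and weakens its regularity hypotheses. In the physical model $\rho c^2=\Gamma p$, with $\Gamma$ the adiabatic exponent. So if $\Gamma$ is continuous, case (i) allows $\rho$, $c$ and $b$ all to be discontinuous. Case (ii) assumes no continuity of $\rho$ or $c$ and allows re-entrant edges and corners. It covers the standing assumptions of \cite{HLS,HLB}. The bound \eqref{eq:explicit} involves neither the geometry of $D$ nor the ratios $\sup\rho/\inf\rho$ and $\sup c/\inf c$.

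The two cases can be combined locally. For a bounded Lipschitz domain $E$, let $L^2_0(E)$ be the space of $L^2$ functions with mean zero. Let $\beta(E)$ be the supremum of all $\beta\in(0,1]$ for which there are a constant $C$ and a bounded linear map $R:L^2_0(E)\to H^1(E)^3\cap H_0(\div;E)$ with
\begin{equation}\label{eq:beta}
\div Rf=f,\qquad \beta\|\nabla Rf\|_{L^2(E)}\le\|f\|_{L^2(E)}+C\|Rf\|_{L^2(E)} .
\end{equation}
The divergence has a bounded right inverse $L_0^2(E)\to H^1_0(E)^3$ \cite{ADM}. Hence $\beta(E)$ is positive and at least the usual inf-sup constant of $E$. For convex or $C^{1,1}$ domains $\beta(E)=1$ (Lemma \ref{lem:beta}).

\begin{mainthm}[Local criterion]\label{thm:local}
Suppose that every $x\in\overline D$ is the centre of an open ball $O$ with at least one of the following properties.
\begin{enumerate}
\item[(A)] There is a bounded Lipschitz domain $E$ with $E\cap O=D\cap O$ and
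\[
\sup_{D\cap O}\rho|b|^2<\beta(E)^2\inf_{D\cap O}\rho c^2 .
\]
\item[(B)] $b$ is Lipschitz on $D\cap O$, $b\cdot\nu=0$ a.e.\ on $\partial D\cap O$, $\div(\rho b)\in L^\infty(D\cap O)$, and $\sup_{D\cap O}|b|/c<1$.
\end{enumerate}
Then $A$ is an isomorphism.
\end{mainthm}

At interior points one can take $E=O$, so that $\beta(E)=1$. Each of the five cases of \cite[Theorem 3.11$'$]{HH} implies (A) at every point, even after deleting the factor $1+\tan^2\theta$. The next two theorems show that neither subsonicity nor regularity can be dropped.

\begin{mainthm}[Sonic and supersonic flows]\label{thm:nec}
Suppose that $b\in H^1_{\rm loc}(O)^3$ on an open set $O\subset D$ and that $\sup_O|b|/c\ge1$. Then the range of $A$ is not closed. In particular, $A$ is neither surjective nor Fredholm.
\end{mainthm}

Theorems \ref{thm:main} and \ref{thm:nec} together give an exact criterion.

\begin{corollary}
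Assume \textup{(ii)}, or assume \textup{(i)} and that $b$ is locally $H^1$ on an open subset of $D$ of full measure. Then
\[
A\text{ is an isomorphism}\iff A\text{ is Fredholm}\iff M<1 .
\]
\end{corollary}

\begin{mainthm}[Rough flows in rough media]\label{thm:counter}
Let $p$ be constant, and let $D,\omega,\Omega,G,\gamma,\phi$ be as in the standing assumptions. For every $M\in(0,1)$ there are $\rho,c,b$ with Mach number $M$ that satisfy the standing assumptions and
\[
\rho b\in C_c^\infty(D)^3,\qquad\div(\rho b)=0,\qquad \sup_D\rho|b|^2=\big(1+\sqrt{1-M^2}\big)^2\inf_D\rho c^2,
\]
and for which the range of $A$ is not closed.
\end{mainthm}

So under the standing assumptions alone, no positive bound on the Mach number implies well-posedness. Letting $M\to1$ also shows that the constant $1$ in the interior version of (A) cannot be increased, even among subsonic flows. Section \ref{sec:whole} extends Theorems \ref{thm:local} and \ref{thm:nec} to the whole-space setting of \cite{H}.

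Both negative results concern $A:Z\to Z^*$. We do not decide whether Theorem \ref{thm:nec} holds without Sobolev regularity of $b$. As in the analysis of \cite{HH}, the coefficients are not required to satisfy the stationary momentum equation.

\subsection{Method}
From \cite{HH} we take the idea of splitting $u=v+w$, where $v$ carries the divergence, and testing with $v-w$. The proof there seeks coercivity up to compact terms. The zeroth-order terms in $w$ are not compact, and they produce the angle $\theta$. We instead use that the damping controls the $L^2$ norm of $u$, as for the Helmholtz equation with absorption. It then suffices to prove coercivity up to $L^2$ terms, compact or not. This removes $\theta$ and makes the question local.

In case (ii) we take for $v$ the density-weighted gradient part of $u$. It need not lie in $H^1$, but we show that it can be differentiated along $b$, with an estimate whose leading constant is $1$. The proof uses difference quotients along the flow of $b$. It is in the spirit of tangential (striated) regularity; see \cite{DFP} for a use of that idea with bounded densities. The example in Theorem \ref{thm:counter} is modelled on laminates in homogenization.

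\section{Reduction to a lifting of the divergence}\label{sec:abstract}

All terms of \eqref{eq:a} other than the damping add up to a Hermitian form. Hence
\begin{equation}\label{eq:im}
\Im a(U,U)=-\omega(\gamma u,u).
\end{equation}
If $a(U,U)=0$, then $u=0$ by \eqref{eq:im}, and then $\|\psi\|_Y^2=a(U,U)=0$. Thus $A$ is injective, and no nonzero element of $Z$ annihilates its range, so the range is dense. Consequently
\begin{equation}\label{eq:equiv}
A\text{ is an isomorphism}\iff A\text{ has closed range}\iff \inf_{U\ne0}\frac{\|AU\|_{Z^*}}{\|U\|_Z}>0 .
\end{equation}

Write $a=a_0+a_1$, where
\begin{align}
a_0(U,U')={}&(c\div u,c\div u')-(\partial_bu,\partial_bu')+(\psi,\psi')_Y,\notag\\
a_1(U,U')={}&(c\div u,g\cdot u')-(i\partial_bu,Lu')-(\nabla\psi,u')\label{eq:a1}\\
&+(g\cdot u,c\div u')-(Lu,i\partial_bu')-(u,\nabla\psi')\notag\\
&+((H-L^2-i\omega\gamma)u,u').\notag
\end{align}
The three lines of $a_1$ are bounded in modulus by $\Lambda\|U\|_Z\|u'\|$, $\Lambda\|u\|\|U'\|_Z$ and $\Lambda^2\|u\|\|u'\|$, respectively. Therefore
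\begin{equation}\label{eq:a1bound}
|a_1(U,U')|\le2\Lambda\big(\|U\|_Z\|u'\|+\|u\|\|U'\|_Z\big).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $U=(u,\psi)\in Z$, $v\in X$, $\mu\in[0,1]$ and $r\ge0$ satisfy
\[
\max\{\Lambda\|u\|,\ \Lambda\|v\|,\ \|c\div(u-v)\|\}\le r,\qquad \|\partial_bv\|\le\mu\|c\div u\|+r .
\]
Then $U'=(2v-u,\psi)$ satisfies
\[
\|U'\|_Z\le5\|U\|_Z+6r,\qquad \Re a(U,U')\ge(1-\mu)\|U\|_Z^2-33\,r\|U\|_Z .
\]
\end{lemma}

\begin{proof}
Put $N=\|U\|_Z$, $d=\|c\div u\|$, $y=\|\partial_bu\|$ and $u'=2v-u$. We have $\|v\|_X\le(d+r)+(d+r)+r\le 2N+3r$, which gives the bound on $U'$. Next,
\[
\Re(c\div u,c\div u')\ge d^2-2dr,\qquad -\Re(\partial_bu,\partial_bu')\ge y^2-2y(\mu d+r).
\]
Since $2dy\le d^2+y^2$ and $\Lambda\|u\|\le\min\{r,N\}$, it follows that
\[
\Re a_0(U,U')\ge(1-\mu)N^2-\Lambda^2\|u\|^2-2(d+y)r\ge(1-\mu)N^2-5rN .
\]
Finally $\Lambda\|u'\|\le3r$, so \eqref{eq:a1bound} gives
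\[
|a_1(U,U')|\le2\big(3rN+\Lambda\|u\|(5N+6r)\big)\le28\,rN.\qedhere
\]
\end{proof}

We write $\lo(u)$ for any nonnegative quantity with the following property: for every $\eps>0$ there is $C_\eps$ such that
\[
\lo(u)\le\eps\|u\|_X+C_\eps\|u\|\qquad\text{for all }u\in X .
\]
Finite sums and constant multiples of such quantities are of the same kind.

\begin{proposition}\label{prop:abstract}
Suppose that there are $\mu\in[0,1)$ and a linear map $Q:X\to X$ with
\begin{equation}\label{eq:Q}
\|Qu\|+\|c\div(u-Qu)\|\le\lo(u),\qquad \|\partial_bQu\|\le\mu\|c\div u\|+\lo(u).
\end{equation}
Then $A$ is an isomorphism. More precisely, for large $\lambda>0$ the bounded operator
\[
T(u,\psi)=(2Qu-u,\psi)-i\lambda\sgn(\omega)\,(u,\psi)
\]
satisfies $\Re a(U,TU)\ge\frac{1-\mu}2\|U\|_Z^2$ for all $U\in Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:Q}, $Q$ is bounded. Lemma \ref{lem:basic} applies with $v=Qu$ and $r=\frac{1-\mu}{132}\|U\|_Z+C\|u\|$, for some $C$ independent of $U$. By Young's inequality there is $C'$ with
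\[
\Re a\big(U,(2Qu-u,\psi)\big)\ge\tfrac{1-\mu}2\|U\|_Z^2-C'\|u\|^2 .
\]
By \eqref{eq:im}, $\Re a(U,-i\lambda\sgn(\omega)U)=\lambda|\omega|(\gamma u,u)$. So the stated inequality holds for $\lambda\ge C'/(|\omega|\gl)$. It implies $\|T\|\,\|AU\|_{Z^*}\ge\frac{1-\mu}{2}\|U\|_Z$, and \eqref{eq:equiv} applies.
\end{proof}

\section{The weighted gradient part is differentiable along the flow}\label{sec:flow}

By Poincar\'e's inequality, $\mathcal G=\{\rho^{-1}\nabla\varphi:\varphi\in H^1(D)\}$ is closed in $L^2(D)^3$. Let $\Pi$ be the orthogonal projection onto $\mathcal G$ for the weighted product $(\cdot,\cdot)$.

\begin{proposition}\label{prop:flow}
Let $b$ be Lipschitz on $D$ with constant $\ell$, let $b\cdot\nu=0$ a.e.\ on $\partial D$, and let $k=\|\rho^{-1}\div(\rho b)\|_\infty<\infty$. Then for every $u\in H_0(\div;D)$ the field $v=\Pi u$ belongs to $X$, and
\[
\div v=\div u,\qquad\|v\|\le\|u\|,\qquad\|\partial_bv\|\le\|b\div u\|+(8\ell+k)\|v\| .
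\]
\end{proposition}

\begin{proof}
Clearly $\|v\|\le\|u\|$. Put $f=\div u$. Since $u-v\perp\mathcal G$,
\begin{equation}\label{eq:weakv}
\int_Dv\cdot\nabla\varphi=-\int_Df\varphi\qquad\text{for all }\varphi\in H^1(D).
\end{equation}
Thus $v\in H_0(\div;D)$ and $\div v=f$. It remains to treat $\partial_bv$.

\smallskip
\emph{Step 1: the flow map.} Extend $b$ to $\R^3$ with the same Lipschitz constant, by Kirszbraun's theorem, and let $\Phi_t$, $t\in\R$, be its flow. The maps $\Phi_t$ are bi-Lipschitz. With $J_t=|\det D\Phi_t|$, Gronwall's lemma gives, as $t\to0$,
\begin{equation}\label{eq:DPhi}
\|(D\Phi_t)^{\pm1}-I\|_\infty\le\ell|t|+O(t^2),\qquad\|J_t^{\pm1}-1\|_\infty\le3\ell|t|+O(t^2).
\end{equation}
Define $P_th=J_t\,(h\circ\Phi_t)$. By change of variables,
\[
\int (P_th)\,\varphi=\int h\,(\varphi\circ\Phi_{-t}).
\]
The operators $P_t$ form a group on $L^2(\R^3)$. It is strongly continuous, by \eqref{eq:DPhi} and the density of $C_c(\R^3)$.

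For smooth $\varphi$ put $\varphi_s=\varphi\circ\Phi_{-s}$. Then
\begin{equation}\label{eq:phis}
\partial_s\varphi_s=-(b\cdot\nabla\varphi)\circ\Phi_{-s}=-b\cdot\nabla\varphi_s\quad\text{a.e.}
\end{equation}
The last expression follows from $\varphi_{s+\tau}=\varphi_s\circ\Phi_{-\tau}$ at each point where $\varphi_s$ is differentiable.

Let $V$ be an open set invariant under the flow. If $z,h\in L^2(V)$ and $\div(zb)=h$ in $V$, then
\begin{equation}\label{eq:transport}
P_tz-z=\int_0^tP_sh\,ds\quad\text{in }V .
\end{equation}
Indeed, for $\varphi\in C_c^\infty(V)$ each $\varphi_s$ is Lipschitz with compact support in $V$, so it is an admissible test function. By \eqref{eq:phis},
\[
\int z(\varphi_t-\varphi)=-\int_0^t\!\!\int zb\cdot\nabla\varphi_s\,dx\,ds=\int_0^t\!\!\int h\varphi_s\,dx\,ds,
\]
which is \eqref{eq:transport} tested with $\varphi$.

\smallskip
\emph{Step 2: $D$ is invariant.} Since $b\cdot\nu=0$, we have $\div(1_Db)=1_D\div b$ in $\R^3$. Apply \eqref{eq:transport} with $V=\R^3$ and $z=1_D$, and integrate over $\R^3\setminus D$. As $|\div b|\le3\ell$, the function
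\[
m(t)=\int_{\R^3\setminus D}P_t1_D=|D\cap\Phi_t(\R^3\setminus D)|
\]
satisfies $m(t)\le3\ell\,|\int_0^tm(s)\,ds|$. Hence $m=0$, and the open set $D\cap\Phi_t(\R^3\setminus\overline D)$ is empty. So $\Phi_{-t}(D)$ is an open subset of $\overline D$. The interior of $\overline D$ is $D$, because $D$ is Lipschitz. Thus $\Phi_{-t}(D)\subset D$ for all $t$, and therefore $\Phi_t(D)=D$.

\smallskip
\emph{Step 3: the density.} Apply \eqref{eq:transport} with $V=D$, $z=\rho$ and $h=\div(\rho b)$. Put $\sigma_t=\rho^{-1}P_t\rho$. Since $|P_sh|\le kP_s\rho$, Gronwall's lemma gives
\begin{equation}\label{eq:sigma}
\|\sigma_t-1\|_\infty\le e^{k|t|}-1 .
\end{equation}
In particular, $v_t=v\circ\Phi_t$ satisfies $\|v_t\|^2=\int_D(P_{-t}\rho)|v|^2\le e^{k|t|}\|v\|^2$.

\smallskip
\emph{Step 4: difference quotients.} For $t>0$ define the matrix fields
\[
B_t=J_t(D\Phi_t)^{-1},\qquad C_t=\frac{\rho\circ\Phi_t}{\rho}\,(D\Phi_t)^T=\sigma_tJ_t^{-1}(D\Phi_t)^T .
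\]
By \eqref{eq:DPhi} and \eqref{eq:sigma},
\begin{equation}\label{eq:BC}
\|B_t-I\|_\infty\le4\ell t+O(t^2),\qquad\|C_t-I\|_\infty\le(4\ell+k)t+O(t^2).
\end{equation}
Write $v=\rho^{-1}\nabla w$ with $w\in H^1(D)$. Then $C_tv_t=\rho^{-1}\nabla(w\circ\Phi_t)\in\mathcal G$, so
\begin{equation}\label{eq:part1}
(I-\Pi)(C_tv_t-v)=0 .
\end{equation}
The field $B_tv_t$ is the Piola transform of $v$. Let $\varphi\in C_c^\infty(\R^3)$. A change of variables, followed by \eqref{eq:weakv} and \eqref{eq:phis}, gives
\begin{align*}
\int_D(B_tv_t-v)\cdot\nabla\varphi&=\int_Dv\cdot\nabla(\varphi_t-\varphi)=-\int_Df(\varphi_t-\varphi)\\
&=\int_0^t\!\!\int_Df\,\big((b\cdot\nabla\varphi)\circ\Phi_{-s}\big)\,dx\,ds=t\int_Df_t\,b\cdot\nabla\varphi,
\end{align*}
where $f_t=t^{-1}\int_0^tP_sf\,ds$. Restrictions of such $\varphi$ are dense in $H^1(D)$. Hence
\begin{equation}\label{eq:part2}
\Pi(B_tv_t-v)=t\,\Pi(bf_t).
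\end{equation}
Adding \eqref{eq:part1} and \eqref{eq:part2} yields
\[
v_t-v=t\,\Pi(bf_t)+\Pi(I-B_t)v_t+(I-\Pi)(I-C_t)v_t .
\]
Both projections have norm at most one, and $f_t\to f$ in $L^2$ as $t\downarrow0$. By \eqref{eq:BC} and Step 3,
\[
\limsup_{t\downarrow0}\ t^{-1}\|v_t-v\|\le\|bf\|+(8\ell+k)\|v\| .
\]
Along a sequence $t\downarrow0$, the quotients $(v_t-v)/t$ therefore converge weakly in $L^2$ to a field $y$ with $\|y\|\le\|bf\|+(8\ell+k)\|v\|$.

To identify $y$, let $\varphi\in C_c^\infty(D)^3$. Then
\[
\int_D\rho\,\frac{v_t-v}{t}\cdot\varphi=\int_Dv\cdot\Big(\frac{P_{-t}\rho-\rho}{t}\,\varphi_t+\rho\,\frac{\varphi_t-\varphi}{t}\Big).
\]
By \eqref{eq:transport} and \eqref{eq:phis}, the bracket tends to $-\div(\rho b)\varphi-\rho(b\cdot\nabla)\varphi$ in $L^2$. Thus $y=\partial_bv$ in the sense of \eqref{eq:db}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)} and of \eqref{eq:explicit}]
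Take $\Lambda=\Lambda_0+8\ell+k$. Let $U=(u,\psi)\in Z$, $N=\|U\|_Z$ and $F=\|AU\|_{Z^*}$. We have $\|b\div u\|\le M\|c\div u\|$. So by Proposition \ref{prop:flow}, Lemma \ref{lem:basic} applies with $v=\Pi u$, $\mu=M$ and $r=\Lambda\|u\|\le N$. It gives
\[
(1-M)N^2\le11FN+33\Lambda\|u\|N\le11FN+\frac{1-M}2N^2+\frac{1089\Lambda^2}{2(1-M)}\|u\|^2 .
\]
By \eqref{eq:im}, $|\omega|\gl\|u\|^2\le FN$. Therefore
\[
N\le\Big(\frac{22}{1-M}+\frac{1089\Lambda^2}{(1-M)^2|\omega|\gl}\Big)F .
\]
Since $\Lambda^2\ge4|\omega|\gl$, this and \eqref{eq:equiv} prove the claim.
\end{proof}

\section{The local criterion}\label{sec:local}

The following lemma is a consequence of classical regularity theory.

\begin{lemma}\label{lem:beta}
If the bounded domain $E$ is convex or $C^{1,1}$, then $\beta(E)=1$.
\end{lemma}

\begin{proof}
For $f\in L^2_0(E)$ let $Rf=v=\nabla w$, where $w$ is a weak solution of $\Delta w=f$, $\partial_\nu w=0$. If $E$ is $C^{1,1}$, then $v\in H^1(E)^3$ and
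\begin{equation}\label{eq:gaffney}
\|\nabla v\|_{L^2(E)}^2\le\|f\|_{L^2(E)}^2+C_E\|v\|_{L^2(\partial E)}^2,
\end{equation}
with $C_E=0$ if $E$ is also convex; see \cite[Theorem 2.9 and Lemma 2.11]{ABDG} and \cite[Theorem 3.1.1.1]{Gr}. The trace inequality $\|v\|^2_{L^2(\partial E)}\le\eps\|\nabla v\|_{L^2(E)}^2+C_\eps\|v\|_{L^2(E)}^2$ now gives \eqref{eq:beta} for every $\beta<1$.

For a general convex $E$, choose smooth bounded convex domains $E_n\supset E$ with $|E_n\setminus E|\to0$. Extend $f$ by zero and let $v_n$ be the corresponding field on $E_n$. Poincar\'e's inequality on $E$ gives $\|v_n\|_{L^2(E_n)}\le C\|f\|_{L^2}$, and \eqref{eq:gaffney} gives $\|\nabla v_n\|_{L^2(E_n)}\le\|f\|_{L^2}$. So a subsequence converges weakly in $H^1(E)^3$ to a gradient field. Passing to the limit in $\int_{E_n}v_n\cdot\nabla\varphi=-\int_Ef\varphi$, for $\varphi\in C_c^\infty(\R^3)$, shows that this field is $v$. Hence $\|\nabla v\|_{L^2(E)}\le\|f\|_{L^2(E)}$.
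\end{proof}

Below, $\|\cdot\|_{O'}$ denotes the weighted norm taken over $D\cap O'$.

\begin{lemma}\label{lem:locallift}
Let $O$ satisfy \textup{(A)} or \textup{(B)}. Then there are a concentric ball $O'\subset O$ and $\mu\in[0,1)$ with the following property. For every real $\chi\in C_c^\infty(O')$ there is a linear map $u\mapsto v$, from $X$ to fields on $D\cap O'$, such that $\chi v$ extended by zero lies in $X$, and
\[
\div v=\div(\chi u)\ \text{ in }D\cap O',\qquad\|v\|_{O'}\le\lo(u),\qquad\|\partial_bv\|_{O'}\le\mu\|\chi c\div u\|+\lo(u).
\]
\end{lemma}

\begin{proof}
\emph{Case} (A). Take $O'=O$. Choose $\beta$ and $R$ satisfying \eqref{eq:beta} with
\[
\mu^2:=\frac{\sup_{D\cap O}\rho|b|^2}{\beta^2\inf_{D\cap O}\rho c^2}<1 .
\]
The function $f=\div(\chi u)$ has mean zero and vanishes outside $D\cap O=E\cap O$. We regard it as an element of $L^2_0(E)$ and put $v=Rf$. Then $\chi v\in H^1(D)^3\cap H_0(\div;D)\subset X$.

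By Rellich's theorem, $u\mapsto v$ is compact from $X$ to $L^2(E)^3$. This implies $\|v\|_{L^2(E)}\le\lo(u)$, by Ehrling's argument. Indeed, otherwise there would be $\eps>0$ and $u_n$ with $\|u_n\|_X=1$ and $\|v_n\|_{L^2(E)}>\eps+n\|u_n\|$. Then $u_n\to0$ in $L^2$, hence weakly in $X$. So $v_n\to0$ in $L^2(E)$, a contradiction.

Since $f=\chi\div u+\nabla\chi\cdot u$, inequality \eqref{eq:beta} gives
\[
\|\partial_bv\|_{O'}\le\Big(\sup_{D\cap O}\rho|b|^2\Big)^{1/2}\|\nabla v\|_{L^2(E)}\le\mu\|\chi c\div u\|+\lo(u).
\]

\emph{Case} (B). Let $O'$ have half the radius of $O$, and let $\mu=\sup_{D\cap O}|b|/c$. Choose $\zeta\in C_c^\infty(O)$ with $0\le\zeta\le1$ and $\zeta=1$ on $O'$. The field $\tilde b=\zeta b$ is Lipschitz on $D$ and tangential, and
\[
\div(\rho\tilde b)=\zeta\div(\rho b)+\rho b\cdot\nabla\zeta\in L^\infty(D).
\]
Apply Proposition \ref{prop:flow} with $\tilde b$ in place of $b$, and put $v=\Pi(\chi u)$. Then $v\in H_0(\div;D)$, $\div v=\div(\chi u)$ and $\|v\|\le C\|u\|$. On $D\cap O'$ we have $\partial_bv=\partial_{\tilde b}v$. Hence $\chi v\in X$ and
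\[
\|\partial_bv\|_{O'}\le\|\tilde b\div(\chi u)\|+C\|u\|\le\mu\|\chi c\div u\|+C'\|u\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Cover $\overline D$ by finitely many balls $O_j'$ from Lemma \ref{lem:locallift}, and let $\mu<1$ be the largest of their constants. Choose real $\chi_j\in C_c^\infty(O'_j)$ with $\sum_j\chi_j^2=1$ on $\overline D$. Let $v_j$ be the corresponding fields and put
\[
Qu=\sum_j\chi_jv_j\in X .
\]
Then $\|Qu\|\le\lo(u)$. Moreover,
\begin{align*}
\div Qu&=\div u+\sum_j\nabla\chi_j\cdot(\chi_ju+v_j),\\
\partial_bQu&=\sum_j\chi_j\partial_bv_j+\sum_j(b\cdot\nabla\chi_j)v_j .
\end{align*}
The first identity gives $\|c\div(u-Qu)\|\le\lo(u)$. For the second, use the pointwise Cauchy--Schwarz inequality with $\sum_j\chi_j^2=1$, and then the triangle inequality in $\ell^2$:
\begin{align*}
\|\partial_bQu\|&\le\Big(\sum_j\|\partial_bv_j\|_{O_j'}^2\Big)^{1/2}+\lo(u)\\
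&\le\mu\Big(\sum_j\|\chi_jc\div u\|^2\Big)^{1/2}+\lo(u)=\mu\|c\div u\|+\lo(u).
\end{align*}
Thus \eqref{eq:Q} holds, and Proposition \ref{prop:abstract} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}]
Almost everywhere,
\[
\rho c^2-\rho|b|^2\ge\delta:=(1-M^2)\inf_D\rho c^2>0 .
\]
Around any point of $\overline D$, choose a ball $O$ such that one of the functions $\rho c^2$, $\rho|b|^2$ has oscillation less than $\delta$ on $D\cap O$. Then $\sup_{D\cap O}\rho|b|^2<\inf_{D\cap O}\rho c^2$. By Lemma \ref{lem:beta}, (A) holds with $E=D$.
\end{proof}

\section{Sonic and supersonic flows}\label{sec:nec}

We first show that for Sobolev flows the density can be removed from \eqref{eq:db}.

\begin{lemma}\label{lem:renorm}
If $b\in H^1_{\rm loc}(O)^3$ and $u\in X$, then
\begin{equation}\label{eq:db2}
\int\partial_bu\cdot\varphi=-\int u\cdot\big((b\cdot\nabla)\varphi+(\div b)\varphi\big),\qquad\varphi\in C_c^\infty(O)^3 .
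\end{equation}
\end{lemma}

\begin{proof}
For $z\in L^2_{\rm loc}(O)$, let $b\cdot\nabla z$ be the distribution $\div(zb)-z\div b$. A subscript $n$ will denote mollification at scale $1/n$. The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DL} states, for $b\in H^1_{\rm loc}$, that
\[
b\cdot\nabla z_n-(b\cdot\nabla z)_n\to0
\]
in $L^1_{\rm loc}$ if $z\in L^2_{\rm loc}$, and in $L^2_{\rm loc}$ if $z\in L^\infty_{\rm loc}$.

We have $h:=b\cdot\nabla\rho\in L^2_{\rm loc}$. By \eqref{eq:db}, $(b\cdot\nabla)(\rho u)=\rho\,\partial_bu+hu\in L^1_{\rm loc}$. The smooth fields $u^{(n)}=(\rho u)_n/\rho_n$ tend to $u$ in $L^2_{\rm loc}$, and by the commutator lemma
\[
(b\cdot\nabla)u^{(n)}=\rho_n^{-1}\big((b\cdot\nabla)(\rho u)_n-u^{(n)}\,b\cdot\nabla\rho_n\big)\to\partial_bu\quad\text{in }L^1_{\rm loc}.
\]
Integrate $(b\cdot\nabla)u^{(n)}\cdot\varphi$ by parts and let $n\to\infty$.
\end{proof}

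\begin{proof}[Proof of Theorem \ref{thm:nec}]
We show that the infimum in \eqref{eq:equiv} is zero. Fix $\delta\in(0,1)$. The subset of $O$ on which $|b|^2>(1-\delta)c^2$ has positive measure. Almost every point of $O$ is an $L^2$ Lebesgue point of $\rho,c,g$ and $\div b$, and a point of $L^2$ differentiability of $b$ \cite[Section 6.1]{EG}. Choose a point with all these properties and move it to the origin. A subscript $0$ denotes the value there. Thus $b_0\neq0$, and for some matrix $B$,
\begin{equation}\label{eq:diff}
\eps^{-3}\int_{|x|<\eps}|b(x)-b_0-Bx|^2\,dx=o(\eps^2).
\end{equation}

For $F\in C_c^\infty(\R^3)$ put $F^\eps(x)=\eps^{-3/2}F(x/\eps)$. This scaling preserves the $L^2$ norm. Let $q$ be $\div b$, or any product of the bounded coefficients $\rho,c,g,b$. Then $(q-q_0)F^\eps\to0$ in $L^2$. We write $\partial_0=b_0\cdot\nabla$. Below, $U'=(u',\psi')$ ranges over the unit ball of $Z$, and all terms $o(1)$ are uniform in $U'$ as $\eps\to0$.

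\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{eq:small}
\int F^\eps\cdot\overline{u'}=o(1)\qquad\text{for every }F\in C_c^\infty(\R^3)^3 .
\end{equation}
Suppose first that $F=\partial_0W$ with $W\in C_c^\infty(\R^3)^3$. By \eqref{eq:db2},
\[
-\eps\int W^\eps\cdot\overline{\partial_bu'}=\int\big(\eps(b\cdot\nabla)W^\eps+\eps(\div b)W^\eps\big)\cdot\overline{u'}=\int F^\eps\cdot\overline{u'}+o(1).
\]
The left side is $O(\eps)$, so \eqref{eq:small} holds for such $F$. Since $b_0\ne0$, the Fourier transform shows that these $F$ are dense in $L^2(\R^3)^3$. The claim follows by approximation.

\smallskip
\emph{Step 2.} Let $0\ne w\in C_c^\infty(\R^3)$ and put
\[
u_\eps=\eps(\nabla w)^\eps,\qquad U_\eps=(u_\eps,0),\qquad W=\nabla\partial_0w .
\]
For small $\eps$ we have $u_\eps\in C_c^\infty(O)^3$. Moreover $\|u_\eps\|=O(\eps)$, $\div u_\eps=(\Delta w)^\eps$, and $\partial_bu_\eps-W^\eps\to0$ in $L^2$. The first two terms of $a_1(U_\eps,U')$ in \eqref{eq:a1} are $o(1)$ by \eqref{eq:small}. The others vanish or are $O(\eps)$. Therefore
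\[
a(U_\eps,U')=\rho_0c_0^2\int(\Delta w)^\eps\,\overline{\div u'}-\rho_0\int W^\eps\cdot\overline{\partial_bu'}+o(1).
\]
By \eqref{eq:diff},
\[
(b\cdot\nabla)W^\eps+(\div b)W^\eps=\nabla\big((\partial_0^2w)^\eps\big)+F^\eps+o(1)\quad\text{in }L^2,
\]
where $F(y)=(By\cdot\nabla)W(y)+(\div b)_0W(y)$. Hence \eqref{eq:db2} and \eqref{eq:small} give
\[
\int W^\eps\cdot\overline{\partial_bu'}=\int(\partial_0^2w)^\eps\,\overline{\div u'}+o(1).
\]
We conclude that
\[
a(U_\eps,U')=\rho_0\int(c_0^2\Delta w-\partial_0^2w)^\eps\,\overline{\div u'}+o(1).
\]
Since $\|U_\eps\|_Z\ge\|c(\Delta w)^\eps\|$, it follows that
\begin{equation}\label{eq:ratio}
\inf_{U\ne0}\frac{\|AU\|_{Z^*}}{\|U\|_Z}\le C\,\frac{\|\Delta w-c_0^{-2}\partial_0^2w\|_{L^2}}{\|\Delta w\|_{L^2}},
\end{equation}
where $C$ depends only on the upper and lower bounds of $\rho$ and $c$.

\smallskip
\emph{Step 3.} As $|b_0|^2>(1-\delta)c_0^2$, there is a unit vector $\xi$ with $|1-c_0^{-2}(b_0\cdot\xi)^2|\le\delta$. Take $w(y)=\chi(y)e^{in\xi\cdot y}$ with a fixed $0\ne\chi\in C_c^\infty(\R^3)$. As $n\to\infty$, the quotient on the right of \eqref{eq:ratio} tends to $|1-c_0^{-2}(b_0\cdot\xi)^2|$. So the infimum is at most $C\delta$, and $\delta$ was arbitrary.
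\end{proof}

\section{Ill-posedness at arbitrarily small Mach number}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{The coefficients.} Use cylindrical coordinates $(r,\vartheta,z)$ with origin in $D$. Choose $r_0>0$ so small that the closure of
\[
K=\{r_0<r<2r_0,\ |z|<r_0\}
\]
lies in $D$. Let $\zeta=\zeta(r,z)$ be smooth and compactly supported in $D\setminus\{r=0\}$, with $0\le\zeta\le1$ and $\zeta=1$ on $K$. Put
\[
s=\sqrt{1-M^2},\qquad\sigma(t)=\sgn\sin t,\qquad\Sigma(t)=\int_0^t\sigma .
\]
The function $\Sigma$ is Lipschitz and $2\pi$-periodic. For $j\ge1$ let $\delta_j=2^{-j}r_0$ and $n_j=4^j$. Define
\[
\kappa=1+s\,\sigma(n_j\vartheta)\quad\text{on }K_j=K\cap\{r_0+\delta_j<r<r_0+2\delta_j\},
\]
and $\kappa=1$ outside these disjoint shells. Finally, set
\[
\rho=1/\kappa,\qquad c=\kappa,\qquad b=M\kappa\zeta\,e_\vartheta .
\]
Then $\rho b=M\zeta e_\vartheta$ is smooth, compactly supported and divergence free. Also
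\[
|b|/c=M\zeta,\qquad\rho c^2=\kappa,\qquad\rho|b|^2=M^2\kappa\zeta^2 .
\]
So the Mach number is $M$, and $\sup\rho|b|^2/\inf\rho c^2=M^2(1+s)/(1-s)=(1+s)^2$.

\smallskip
\emph{Test fields.} Let $\partial=r^{-1}\partial_\vartheta$, acting on the Cartesian components of a field. Let $U'=(u',\psi')$ lie in the unit ball of $Z$. By \eqref{eq:db}, $\partial_bu'=M\kappa\,\partial u'$ in $K$. Hence the $\vartheta$-derivatives of the cylindrical components $u_r',u_\vartheta',u_z'$ are bounded in $L^2(K)$, uniformly in $U'$. In the sense of distributions on $K$,
\begin{equation}\label{eq:cyl}
e_\vartheta\cdot\partial u'=r^{-1}(\partial_\vartheta u_\vartheta'+u_r'),\qquad
\div u'=(\partial_ru_r'+\partial_zu_z')+e_\vartheta\cdot\partial u' .
\end{equation}
In particular $\partial_ru_r'+\partial_zu_z'\in L^2(K)$.

\smallskip
\emph{Approximate null vectors.} Fix nonzero real functions $\eta\in C_c^\infty(1,2)$ and $\chi\in C_c^\infty(-r_0,r_0)$. For given $j$ write $\delta=\delta_j$, $n=n_j$, $\sigma=\sigma(n\vartheta)$ and $\Sigma=\Sigma(n\vartheta)$. Implied constants below are independent of $j$ and $U'$. Note that $1/n=O(\delta^2)$. Put
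\[
h(r,z)=\delta^{1/2}\,\eta\Big(\frac{r-r_0}{\delta}\Big)\chi(z),\qquad d=r\,\partial_rh .
\]
Then
\[
\|h\|_{L^2}+\|\partial_zh\|_{L^2}=O(\delta),\qquad\|d\|_{L^2}\asymp1,\qquad\|d\|_{H^1}=O(1/\delta).
\]
Define $U_j=(u,0)$, where
\[
u=s\,rh\,e_r-n^{-1}\Sigma\,rd\,e_\vartheta .
\]
This field is Lipschitz with compact support in $K_j$, and $\|u\|=O(\delta)$. Direct differentiation gives
\[
\div u=(s-\sigma)d+2sh,\qquad\partial u=-\sigma d\,e_\vartheta+sh\,e_\vartheta+n^{-1}\Sigma d\,e_r .
\]
In both formulas all terms but the first are $O(\delta)$ in $L^2$. In particular, $\liminf_j\|U_j\|_Z>0$.

We have $g=0$. Since $\div(\rho b)=0$ and $L$ is constant and Hermitian, \eqref{eq:db} gives $(\partial_bu,Lu')=-(Lu,\partial_bu')$. Here the Lipschitz test field $Lu$ is admissible by mollification. Thus $a_1(U_j,U')=O(\delta)$.

For the principal part, $\sigma^2=1$ gives the identities
\[
\kappa(s-\sigma)=-M^2\sigma,\qquad\kappa\sigma=\sigma+s\qquad\text{a.e.\ on }K_j .
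\]
Together with \eqref{eq:cyl}, they yield
\begin{align*}
a_0(U_j,U')&=\int\kappa\,\div u\,\overline{\div u'}\,dx-M^2\int\kappa\,\partial u\cdot\overline{\partial u'}\,dx\\
&=-M^2\int\sigma d\,\overline{\div u'}\,dx+M^2\int(\sigma+s)\,d\;e_\vartheta\cdot\overline{\partial u'}\,dx+O(\delta)\\
&=-M^2I_1+M^2s\,I_2+O(\delta),
\end{align*}
where
\[
I_1=\int\sigma d\;\overline{(\partial_ru_r'+\partial_zu_z')}\,dx,\qquad I_2=\int\partial_rh\;\overline{(\partial_\vartheta u_\vartheta'+u_r')}\,dx .
\]
In $I_1$ we write $dx=r\,dr\,d\vartheta\,dz$ and $\sigma=n^{-1}\partial_\vartheta\Sigma$. We integrate by parts in $(r,z)$ and then in $\vartheta$. This is justified by mollifying $u_r'$ and $u_z'$ in the coordinates $(r,\vartheta,z)$, and gives
\[
I_1=\frac1n\int\Sigma\,\Big(\partial_r(rd)\,\overline{\partial_\vartheta u_r'}+\partial_z(rd)\,\overline{\partial_\vartheta u_z'}\Big)\,dr\,d\vartheta\,dz=O\Big(\frac1{n\delta}\Big)=O(\delta).
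\]
In $I_2$ the term with $\partial_\vartheta u_\vartheta'$ integrates to zero, because $h$ does not depend on $\vartheta$. As $\partial_rh\,e_r=\nabla h-\partial_zh\,e_z$, we obtain
\[
I_2=-\int h\,\overline{\div u'}\,dx-\int\partial_zh\,\overline{u_z'}\,dx=O(\delta).
\]
Altogether $\|AU_j\|_{Z^*}=O(\delta_j)\to0$. By \eqref{eq:equiv}, the range of $A$ is not closed.
\end{proof}

\section{The whole space}\label{sec:whole}

In the setting of \cite{H}, $D=\R^3$ and the density may decay at infinity. Precisely, assume the following.
\begin{itemize}
\item $\rho$ is bounded above, and bounded below by a positive constant on each ball.
\item $c$ and $\gamma$ are bounded above and below by positive constants, and $\omega\neq0$.
\item $p,\phi\in W^{2,\infty}_{\rm loc}$, and $g$ and $H$ are bounded.
\item $b\in L^\infty$ has compact support, and $\div(\rho b)\in L^2$.
\end{itemize}
Let $X$ consist of all fields with $\|u\|_X<\infty$, and define $a$ by \eqref{eq:a}.

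\begin{corollary}
In this setting, $A$ is an isomorphism if every point of $\supp b$ is the centre of a ball $O$ satisfying \textup{(A)} with $E=O$, or \textup{(B)}. In particular, $M<1$ suffices if $\rho c^2$ is continuous, or if $b$ is Lipschitz and $\div(\rho b)\in L^\infty$. Theorem \ref{thm:nec} also remains true.
\end{corollary}

\begin{proof}
Section \ref{sec:abstract} uses only $\Lambda<\infty$ and $|\omega|\gl>0$, so it is unchanged. The construction of Lemma \ref{lem:locallift} can be carried out inside the ball $O$, where $\rho$ is bounded below. In case (B) one applies Proposition \ref{prop:flow} with $O$ as the domain.

Cover $\supp b$ by finitely many balls $O_j'$, $j\ge1$. Choose smooth real functions with $\sum_{j\ge0}\chi_j^2=1$ on $\R^3$, where $\chi_j\in C_c^\infty(O_j')$ for $j\ge1$, and where $\chi_0$ vanishes near $\supp b$ and equals $1$ outside a compact set. Put $v_0=\chi_0u$. Then $\div v_0=\div(\chi_0u)$, $\|v_0\|\le\|u\|$ and $\partial_bv_0=0$. The computation in the proof of Theorem \ref{thm:local} therefore shows that $Qu=\sum_{j\ge0}\chi_jv_j$ satisfies \eqref{eq:Q}. If $M<1$, the two special cases give (A) and (B), respectively, on small balls.

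Finally, the fields $u_\eps$ in the proof of Theorem \ref{thm:nec} are supported in a fixed bounded neighbourhood of $\supp b$. There $\rho$ is bounded below, so that proof is unchanged.
\end{proof}

\end{document}
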